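\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Stab}{\mathcal{S}}

\begin{document}
\title{Generation of arbitrary graph-state streams with the fewest passes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how a stream of mobile qubits can be brought into an arbitrary graph state by stationary parent qubits that never interact with each other. If the largest entanglement across a cut of the stream is $k$ ebits, it suffices to use $k$ parents, or $k$ passes through a single parent that is reset after each pass, and no protocol can do with fewer. This minimum was previously reached for general graphs only with entangling gates among the parents. We give one implementation for photons, with at most one CPHASE gate per encounter, and one for flying atoms, in which the cavity qubits are neither rotated nor measured. For a single parent that stays coherent between passes, we determine to within one the least number of passes of any stabilizer protocol. With $O(n)$ auxiliary mobile qubits, every $n$-qubit graph state then takes at most $n/4+o(n)$ passes. For almost all graphs this is half the number needed with resets, and it is asymptotically optimal among all protocols.
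\end{abstract}

\maketitle

Graph states \cite{bri01} are the resource behind measurement-based quantum computation \cite{rau01} and all-photonic quantum repeaters \cite{azu15}. Both applications call for mobile qubits, and a natural way of entangling them is to couple them one after another to a stationary qubit \cite{sch05,lin09,bal10}. Sources of this kind have been demonstrated with quantum dots and with single atoms \cite{sch16,tho22}.

The state $\ket{G}$ of a simple graph with $n$ vertices and adjacency matrix $\Gamma$ is
\begin{equation}
\ket{G}=2^{-n/2}\sum_{z\in\{0,1\}^n}(-1)^{\sum_{i<j}\Gamma_{ij}z_iz_j}\ket{z}.
\label{graph}
\end{equation}
The entropy $S(J)$ of a set $J$ of its qubits, in bits, is the binary rank of the block of $\Gamma$ that joins $J$ to the other vertices \cite{hei04}. Let the qubits be lined up in a stream in the order $1,\dots,n$, and let us call the gap after qubit $i$ {\em cut} $i$. We write
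\begin{equation}
h_i=S(\{1,\dots,i\}),\qquad k=\max_i h_i ,
\end{equation}
with $h_0=h_n=0$. The minimum of $k$ over all orderings is the linear rank-width of the graph. Our protocols work for any prescribed ordering, and hence for the best one.

A stream that goes once past one stationary qubit, however, is confined to $k\le1$. Ballester, Cho, and Kim \cite{bal10}, who call the stationary qubit the {\em parent}, obtained in this way the linear chains of star graphs. They did so for photons generated by an atom in a cavity (System I) and for flying atoms crossing a cavity that holds a photon (System II). Two-dimensional cluster states and repeater states lie outside this class. It is thus natural to ask how far a stream can get by simply meeting a parent more than once.

In this paper, we answer this question for arbitrary graphs. The order of the stream is never changed, and the only two-qubit operations are those between a parent and the mobile qubit that is passing it. The stream either crosses a row of $K$ parents or makes $K$ {\em passes} through a single parent, each pass ending before the next begins. A circuit for the row can be run as $K$ passes with the parent reset in between. We prove the following.

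(a) {\em Every graph state is generated deterministically by $k$ parents, or by $k$ passes with resets, in either System I or System II and without auxiliary mobile qubits. With fewer, no protocol reaches a fidelity above $1/2$.}

(b) {\em If a single parent is kept coherent between passes and auxiliary mobile qubits are allowed, the least number of passes of a stabilizer protocol is $r$ or $r+1$, where $r\le k$ is given by Eq.~(\ref{radius}). For $r+1$ passes, $4(r+1)$ auxiliary qubits are enough.}

(c) {\em For every graph and every ordering,}
\begin{equation}
r+1\le\frac{n+5}{4}+\frac12\sqrt{n\ln 2n}.
\label{quarter}
\end{equation}
{\em For all but a fraction $2^{2-n}$ of the graphs, any protocol with a coherent parent and fidelity above $1/2$ needs at least $n/4-\sqrt{n/2}$ passes, whatever the ordering.}

The closest earlier result is that of Li, Economou, and Barnes \cite{li22}, who showed that $k$ emitters are necessary and sufficient when photons never return to an emitter. Their circuits contain $O(nk)$ gates between emitters, and later work has sought to lower this costly number by optimizing the circuit and the ordering \cite{tak24,rev26}. Result (a) removes these gates altogether without adding a parent, at the price of letting each mobile qubit meet up to $k$ parents. Scattering of photons that have already been emitted has been used before for lattices, trees, and repeater states \cite{pic17,zha20,sha23}. Wan {\em et al.} \cite{wan21} reach arbitrary graphs with one stationary qubit and about one gate per edge, but they recall each mobile qubit individually whenever one of its neighbors is added. Such routing can save gates for sparse graphs and lies outside the fixed-order setting to which our lower bounds refer.

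Throughout, Pauli operators are taken up to phases and treated as binary vectors, and Pauli corrections that depend on measurement outcomes are left in the Pauli frame \cite{kni05}. We use two standard facts. First, the stabilizers of a stabilizer state that are supported on a set $J$ form a space $\Stab_J$ with \cite{fat04}
\begin{equation}
\dim\Stab_J=|J|-S(J).
\label{count}
\end{equation}
Second, any stabilizer state is turned into a graph state by Hadamard gates on a suitable subset of its qubits followed by diagonal single-qubit Clifford gates \cite{van04}.

Our first protocol, which is suited to System I, splits the graph into pieces that a single parent can produce. We begin by choosing local bases. Let $L_i$ be the space of Pauli operators on qubit $i$ that occur in stabilizers acting trivially on qubits $1,\dots,i-1$. By Eq.~(\ref{count}), $\dim L_i=1+h_i-h_{i-1}$. Wherever $h_i=h_{i-1}$, we rotate qubit $i$ so that the only nontrivial element of $L_i$ is $Y$. We then return to a graph state by Hadamard and diagonal gates, which can turn $Y$ into $X$ but not into $Z$. These rotations leave every $h_i$ unchanged and can be undone at the output, so we may assume that
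\begin{equation}
Z\notin L_i\quad\text{whenever}\quad h_i=h_{i-1}.
\label{basis}
\end{equation}

The splitting is a Gaussian elimination, known in computer algebra as the Bruhat representation of a quasiseparable matrix \cite{per18}. It produces {\em segments} $[s_a,t_a]$, each carrying a binary vector $c_a$ that is supported on $s_a<j\le t_a$ and has $c_{at_a}=1$. A segment is {\em open} at cut $i$ if $s_a\le i<t_a$. We maintain the property that the open segments have distinct ends $t_a$ and that their vectors, restricted to $j>i$, form a basis for the rows of the block $(\Gamma_{lj})_{l\le i<j}$. At cut $0$ there are no segments.

To go from cut $i-1$ to cut $i$, we delete column $i$. A segment with $t_a=i$, of which there is at most one, then closes. The other vectors stay independent, as their last nonzero entries lie in distinct columns. Next we take the new row $(\Gamma_{ij})_{j>i}$ and, as long as its last nonzero entry lies in the column $t_a$ of an open segment, add $c_a$ to it. If a nonzero remainder is left, it becomes the vector of a new segment with $s_a=i$. The property is preserved, so exactly $h_i$ segments are open at cut $i$. Denoting by $b_{ai}$ the coefficient of $c_a$ in row $i$, we have
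\begin{equation}
\Gamma_{ij}=\sum_a b_{ai}c_{aj}\pmod 2,\qquad i<j,
\label{split}
\end{equation}
where $b_{ai}$ vanishes unless $s_a\le i<t_a$.

No qubit both closes one segment and opens another. If qubit $i$ did, we would have $h_i=h_{i-1}$, and the new row would be independent of the earlier rows on the columns $j>i$. There would then be a vector $x$ supported on these columns with $(\Gamma x)_l=0$ for $l<i$ and $(\Gamma x)_i=1$. The stabilizer $\prod_jX_j^{x_j}Z_j^{(\Gamma x)_j}$ would begin with $Z_i$, contrary to Eq.~(\ref{basis}). Qubit $i$ therefore lies in exactly $\max(h_{i-1},h_i)\le k$ segments. By giving each segment, as it opens, to a parent that is free, we distribute the segments among $k$ parents so that those of one parent are disjoint.

All mobile qubits start in $\ket{+}$. For segment $a$, its parent is prepared in $\ket{0}$, each mobile qubit $i\in[s_a,t_a]$ applies to it a controlled-$X^{b_{ai}}Z^{c_{ai}}$ gate, and the parent is then measured in the basis $\ket{\pm}$ with outcome $o_a\in\{0,1\}$. If the mobile qubits are in the basis state $\ket{z}$, qubit $j$ finds the parent in $\ket{\sum_{i<j}b_{ai}z_i}$. The segment thus multiplies $\ket{z}$ by
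\begin{equation}
\frac{1}{\sqrt2}\,(-1)^{\sum_{i<j}b_{ai}c_{aj}z_iz_j}\,(-1)^{o_a\sum_ib_{ai}z_i}.
\end{equation}
By Eq.~(\ref{split}), the product over all segments is the sign in Eq.~(\ref{graph}) times known $Z$ corrections. Every outcome therefore yields $\ket{G}$.

In System I, rotating and reading out the parents is straightforward. Each nontrivial gate above is one CPHASE gate between two rotations of the parent, apart from a phase gate on the photon in the case $XZ=-iY$, which can wait until the output. The first gate on a photon acts on $\ket{+}$ and is the branching operation of Ref.~\cite{bal10}, so the parent concerned can simply emit that photon. The later gates are reflections from a cavity \cite{dua04,rei14}. There are at most $\sum_i\max(h_{i-1},h_i)\le nk$ gates in all. Since a parent performs a bounded number of operations per photon, the clock rate of a row of parents is independent of $k$.

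System II needs a different construction, because a cavity photon is hard to rotate or to read out in the middle of the stream. What is available is a CPHASE and a SWAP gate between the photon and a passing atom, up to known Pauli operators \cite{bal10}, together with rotations of the atoms between cavities. These can move any nontrivial Pauli operator $P\otimes Q$ of the atom and the photon onto whichever of the two we choose. If $P$ or $Q$ is the identity, at most a SWAP is needed. Otherwise we rotate $P$ into $X$ if $Q=Z$, and into $Z$ if $Q=X$ or $Y$. A CPHASE gate then leaves an operator on one qubit, and a SWAP moves it if necessary.

We now run time backwards and prove that {\em one pass lowers $k$ by one}. Two-qubit Clifford gates have been used to disentangle chains in Ref.~\cite{mor23}, and staircases of them to prepare graph states on a line in Ref.~\cite{gou26}. What we need here is a number of sweeps equal to $k$, however long the stream. Take a stabilizer state with all $h_i\le k$, where $k\ge1$, and let a parent $p$ in state $\ket{0}$ meet the atoms in the order $n,\dots,1$. Denote by $B$ the set of atoms already met. We maintain
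\begin{equation}
S(B)\le k-1,\qquad S(B)\le S(Bp),
\label{inv}
\end{equation}
which holds trivially at the start.

Let $i$ be the next atom. The atoms before it are untouched and the total state is pure, so $S(Bip)=h_{i-1}\le k$. Consider the stabilizers supported on $B\cup\{i,p\}$, and let $W$ be the space of their restrictions to the pair $\{i,p\}$. By Eq.~(\ref{count}), the subspace $W_J$ supported on $J\subseteq\{i,p\}$ has
\begin{equation}
\dim W_J=|J|+S(B)-S(B\cup J).
\label{dimW}
\end{equation}
The second condition in Eq.~(\ref{inv}) gives $\dim W_p\le1$, whence $\dim W\le3$. A gate on the pair conjugates $W$ and changes neither $S(B)$ nor $S(Bip)$. After the gate we need $S(Bi)\le k-1$ and $S(Bi)\le S(Bip)$, and by Eq.~(\ref{dimW}) the latter reads $\dim W_i\ge\dim W-1$.

There are three cases. If $\dim W=0$, we do nothing, as $S(Bi)=S(Bip)-1\le k-1$ already. If $\dim W$ is 1 or 2, we move a nonzero element of $W$ onto the atom, so that $\dim W_i\ge1$. If $\dim W=3$, then $W$ consists of all operators commuting with one nontrivial Pauli operator. We move that operator onto the photon, so that $\dim W_i=2$. In the last two cases $\dim W_i\ge\dim W-1$ and $S(Bi)\le S(B)\le k-1$, as required.

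Later gates do not touch $B\cup\{i\}$, so at the end of the pass every cut carries at most $k-1$ ebits. Moreover, Eq.~(\ref{inv}) gives $S(B)\le S(Bp)=0$ once $B$ contains all atoms, so the parent is disentangled. After $k$ passes the atoms are in a product state. Read forwards, the circuit starts from unentangled atoms and $k$ photons, each loaded in an eigenstate of $X$, $Y$, or $Z$, and ends with $\ket{G}$ and all photons in $\ket{0}$. Each encounter is a CPHASE, a SWAP, both, or neither, followed by a rotation of the atom, and nothing is measured. This completes the constructive part of (a).

A single parent need not be reset, and it can then carry a qubit from the tail of the stream back to its head. The chain is thereby closed into a ring, much as a tail-biting trellis closes the trellis of a classical code, where the number of states can drop to its square root \cite{cal99,koe03}. To see what is gained here, let $\langle P,Q\rangle$ be $0$ or $1$ according as two Pauli operators commute or anticommute. For $g,g'$ in the stabilizer group $\Stab$ of $\ket{G}$, let $\omega_i(g,g')$ be this bit for their restrictions to qubits $1,\dots,i$. Each $\omega_i$ is an alternating form, i.e., a bilinear form with $\omega_i(g,g)=0$, and $\omega_0=\omega_n=0$. The radical of a form is the space of vectors orthogonal to all vectors. That of $\omega_i$ is generated by the stabilizers lying on one side of cut $i$, and $\rank\omega_i=2h_i$ \cite{fat04}. We define
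\begin{equation}
r=\min_{\Theta}\,\max_{0\le i\le n}\tfrac12\rank(\Theta+\omega_i),
\label{radius}
\end{equation}
where $\Theta$ runs over all alternating forms on $\Stab$. The choice $\Theta=0$ shows that $r\le k$.

We first show that $K\ge r$ for any stabilizer protocol, i.e., one made of stabilizer-state preparations, Clifford gates, and Pauli measurements, possibly chosen adaptively. Auxiliary qubits that are discarded may as well be measured. Fix a sequence of outcomes, and collect the operations of all passes into $n$ blocks, one for each qubit of $\ket{G}$, attaching every auxiliary qubit to a neighboring block. The blocks form a ring in which neighbors are joined by at most $K$ wires of the parent. Each block, viewed as a state of its open wires, is a stabilizer state, and joining two wires is a projection onto a Bell state. The stabilizers of the joined state come from those that act identically on the two ends of every wire. For each $g\in\Stab$ there are thus Pauli operators $\phi_i(g)$ on the wires at cut $i$, with $\phi_n=\phi_0$, such that
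\begin{equation}
\phi_{i-1}(g)\otimes g_i\otimes\phi_i(g)
\label{block}
\end{equation}
stabilizes block $i$ up to sign, where $g_i$ is the factor of $g$ on qubit $i$. Choosing them on generators makes each $\phi_i$ linear. The operators (\ref{block}) commute with one another for each $i$. With $\Theta(g,g')=\langle\phi_0(g),\phi_0(g')\rangle$, this is equivalent to
\begin{equation}
\langle\phi_i(g),\phi_i(g')\rangle=(\Theta+\omega_i)(g,g')
\label{pull}
\end{equation}
for all $i$. The left-hand side has rank at most $2K$, so $K\ge r$.

Conversely, let $\Theta$ attain the minimum and put $w_i=\frac12\rank(\Theta+\omega_i)$. An alternating form is determined by its rank up to a change of basis. Hence there are linear maps $\phi_i$ from $\Stab$ {\em onto} the Pauli operators of $w_i$ qubits that satisfy Eq.~(\ref{pull}), with $\phi_n=\phi_0$. For each $i$ the operators (\ref{block}) commute, so they stabilize some stabilizer state up to signs. Joining these $n$ states by Bell measurements at cuts $1,\dots,n-1$, we obtain a stabilizer state $\ket{\Psi}$ of the $n$ qubits and two end registers of $w_0$ qubits each. It has at most $r$ ebits across every cut and is stabilized by $\pm\phi_0(g)\otimes g\otimes\phi_0(g)$ for all $g\in\Stab$. As $\phi_0$ is onto, no nontrivial stabilizer is confined to one end register, and each register has entropy $w_0$.

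Consider the circuit of System I that would generate $\ket{\Psi}$ with $r$ parents. Exactly $w_0$ segments are open at the inner edge of either register. For fixed outcomes, the circuit therefore factorizes into three parts. The first is a state of the first register and $w_0$ parents. The second is an operator $M$ from these parents to the $n$ mobile qubits and $w_0$ parents. The third maps the latter parents to the last register. The two outer parts must have full rank, so each is a Clifford unitary up to normalization. Conjugating $\phi_0(g)$ by them gives Pauli operators $\psi(g)$ and $\psi'(g)$, and a Clifford unitary $T$ independent of $g$, such that
\begin{equation}
[g\otimes\psi'(g)]M=\pm M\psi(g),\quad T\psi'(g)T^\dagger=\pm\psi(g).
\end{equation}
Taking the trace over the parents, we find
\begin{equation}
g\Tr(TM)=\pm\Tr[\psi(g)T\psi'(g)M]=\pm\Tr(TM).
\label{trace}
\end{equation}
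Hence $\Tr(TM)$ is either zero or, up to Pauli operators, proportional to $\ket{G}$. This remains true if Pauli operators are inserted next to $T$ or the outcomes are changed, since only the signs are affected.

The trace is realized by placing auxiliary qubits at the head of the stream and making $r+1$ passes. In pass $m\le r$, after the auxiliary qubits have gone by, the parent plays the role of the $m$-th parent of $M$. The last pass involves only the auxiliary qubits. These are thus traversed by $r+1$ wires, the $m$-th of which brings in what the parent carried out of pass $m-1$ and hands it on to pass $m$. Incoming wires that carry no output of $M$ are prepared in $\ket{0}$, and outgoing wires that feed no input of $M$ are measured and reset. What we need is a Clifford unitary on the $r+1$ wires that acts as $T$ from the outputs of $M$ to its inputs and maps idle wires to idle wires.

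Let an auxiliary qubit start in $\ket{+}$, control a Pauli operator $P^{(m)}$ on the parent in each pass $m$, and finally be measured in the $Y$ basis. It inserts the operator $(1\pm iP)/2$ on the wires, where $P=\bigotimes_mP^{(m)}$. Up to Pauli operators, every Clifford unitary on $r+1$ qubits is a product of at most $4(r+1)$ rotations $(1+iP)/\sqrt2$ \cite{koe14}. With that many auxiliary qubits, the output for any sequence of outcomes is of the form considered in Eq.~(\ref{trace}). It is nonzero whenever these outcomes occur, and so it is $\ket{G}$ up to Pauli operators that follow from the outcomes. This proves (b).

To prove Eq.~(\ref{quarter}), we look for a form $\Theta$ halfway between $\omega_0$ and $\omega_\nu$, where $\nu=\lfloor n/2\rfloor$. Let $U$ be the quotient of $\Stab$ by the radical of $\omega_\nu$. It has dimension $2h_\nu$, and $\omega_\nu$ is nondegenerate on it. Let $I_i$ be the set of qubits between cuts $i$ and $\nu$, and let $A_i$ be the image in $U$ of the stabilizers that act trivially on $I_i$. By Eq.~(\ref{count}), these stabilizers have dimension $n-|I_i|-S(I_i)$. Those among them that vanish in $U$ are generated by the stabilizers lying to the left or to the right of $I_i$, and have dimension $n-|I_i|-h_i-h_\nu$. Thus
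\begin{equation}
\dim A_i=h_\nu+h_i-S(I_i).
\label{dimA}
\end{equation}

For a subspace $E\subseteq U$ on which $\omega_\nu$ is nondegenerate, we have $U=E\oplus E^\perp$. Let $\Theta(g,g')$ be $\omega_\nu$ evaluated on the components of $g$ and $g'$ in $E$. Two kinds of stabilizers lie in the radical of $\Theta+\omega_i$. The first are those that act trivially on $I_i$ and have their image in $E$, since for them $\omega_i(g,\cdot)=\omega_\nu(g,\cdot)=\Theta(g,\cdot)$. The second are those in the radical of $\omega_i$ with their image in $E^\perp$. The radical of $\omega_i$ has dimension $n-2h_i$, and its image is orthogonal to $A_i$, because $\omega_\nu(g,\cdot)=\omega_i(g,\cdot)$ for any $g$ trivial on $I_i$. Orthogonality to $E$ therefore imposes at most $\dim E-\dim(E\cap A_i)$ further conditions on it. The first kind adds $\dim(E\cap A_i)$ dimensions to the second, as $E\cap E^\perp=0$. Altogether,
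\begin{equation}
\rank(\Theta+\omega_i)\le2h_i+\dim E-2\dim(E\cap A_i).
\label{half}
\end{equation}

It remains to find a nondegenerate $E$ that contains about half of $U$ and half of every $A_i$. The $A_i$ with $i\le\nu$ are nested, and so are those with $i\ge\nu$. Two chains of subspaces always admit a common adapted basis, so we can choose a basis of $U$ in which every $A_i$ is spanned by a subset $J_i$ of the basis vectors. We select $E$ by swap rounding \cite{che10}, using an exchange property of alternating matrices \cite{wen93} that we derive below.

We keep two subsets $F\subseteq F'$ of the basis, both with invertible Gram matrices under $\omega_\nu$, starting from the empty set and the whole basis. While $F\ne F'$, let $N$ be the Gram matrix of the vectors in $F'\setminus F$ after projecting them orthogonally to $F$. Both $N$ and $N^{-1}$ are alternating. Since $(NN^{-1})_{uu}=1$ for any index $u$, there is a $v\ne u$ with $N_{uv}=(N^{-1})_{uv}=1$. The first equality shows that $F\cup\{u,v\}$ has an invertible Gram matrix. The second shows the same for $F'\setminus\{u,v\}$, by Jacobi's identity for complementary minors. We toss a fair coin and either add the pair to $F$ or remove it from $F'$. After $h_\nu$ steps $F=F'$, and we take $E$ to be its span.

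Each pair contributes $d=2-2|\{u,v\}\cap J_i|\in\{0,\pm2\}$ to $\dim E-2\dim(E\cap A_i)$ if it is kept, and nothing otherwise. The values of $d$ add up to $2h_\nu-2\dim A_i$. The total contribution is therefore $h_\nu-\dim A_i$ plus a martingale with $h_\nu\le n/2$ increments $\pm d/2$. By Azuma's inequality \cite{azu67}, this martingale exceeds $\delta=\sqrt{n\ln2n}$ with probability at most $e^{-\delta^2/n}=1/(2n)$. As $A_n=A_0$, there are only $n$ cuts to consider, so with probability at least $1/2$ it exceeds $\delta$ for none of them. Equations (\ref{dimA}) and (\ref{half}) then give
\begin{equation}
\rank(\Theta+\omega_i)\le h_i+S(I_i)+\delta\le\lceil n/2\rceil+\delta ,
\end{equation}
where we used $h_i\le\min(i,n-i)$ and $S(I_i)\le|i-\nu|$. This is Eq.~(\ref{quarter}). The circuits for (a) and (c) are found by linear algebra in polynomial time, with randomization in the latter case. We have no efficient method for the exact minimization in Eq.~(\ref{radius}), and we leave open whether (c) holds without auxiliary qubits.

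In practice every encounter brings some loss, and none of the circuits above is claimed to be fault tolerant. The heralding method of Ref.~\cite{bal10} does extend to a row of cavities in System II. In the model used there, each cavity and the atom inside it share one excitation, which any decay event removes for good. Detecting the photon of every cavity at the end thus certifies that no decay took place. The conditional evolution damps a photon amplitude at the rate $\kappa$ and an excited-atom amplitude at the rate $\gamma_L+\gamma_R$, the sum over the two atomic transitions. If these rates are equal, the damping is a mere number and the heralded state is exactly $\ket{G}$. With ideal detectors it is obtained with probability $e^{-2\kappa\tau}$, where $\tau$ is the sum of the storage times of the $k$ photons.

As an example of (a), take the repeater state made of a complete graph on $\ell$ core photons with one leaf attached to each, and let every leaf precede its core photon. The optimized emission-only circuits use two emitters and $\ell-2$ gates between them \cite{tak24}. In our protocol, one parent receives a controlled-$XZ$ gate from every core photon, which produces the complete graph, and a second parent serves one two-qubit segment per leaf. This takes $2\ell$ emissions and $\ell$ reflections.

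The gain from coherence is seen in the graph with $n=2\ell$ vertices and the edges $\{i,i+\ell\}$, which needs $\ell$ passes with resets. A coherent parent can link $1$ to $\ell+1$, then $\ell+2$ to $2$ through the tail of the stream, then $3$ to $\ell+3$, and so on. Each edge occupies $\ell+1$ consecutive encounters, so $\lceil(\ell+1)/2\rceil$ passes suffice. The bound below shows that this is optimal.

Finally, we prove the lower bounds in (a) and (c), which follow the usual Schmidt-rank argument \cite{sch05,li22} and assume nothing about the gates. Divide the stream, auxiliary qubits included, between two parties at cut $i$, and let a parent be held by the party whose qubit is passing it. Parents change hands $q$ times, where $q=K$ for a row of $K$ parents or for $K$ passes with resets, and $q=2K-1$ for $K$ passes through a coherent parent. Everything else consists of local operations and classical communication. The output $\varrho$, even after postselection, is therefore a mixture of pure states of Schmidt rank at most $2^q$. Since $\ket{G}$ has $2^{h_i}$ equal Schmidt coefficients,
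\begin{equation}
\bra{G}\varrho\ket{G}\le2^{\,q-h_i}.
\label{fid}
\end{equation}
A fidelity above $1/2$ thus requires $q\ge k$, which completes (a).

For a uniformly random graph and a set $J$ of $\nu$ vertices, $S(J)$ is the rank of a random $\nu\times(n-\nu)$ binary matrix. It is at most $\nu-e$ only if some $e$-dimensional space of row combinations vanishes. There are fewer than $4\cdot2^{e(\nu-e)}$ such spaces, and each vanishes with probability $2^{-e(n-\nu)}$, so this happens with probability below $4\cdot2^{-e^2}$. We take $e=\lceil\sqrt{2n}\,\rceil$ and sum over the fewer than $2^n$ sets $J$. All but a fraction $2^{2-n}$ of the graphs then have $h_\nu>\nu-\sqrt{2n}$ in every ordering. By Eq.~(\ref{fid}), they need $K\ge n/4-\sqrt{n/2}$ with a coherent parent, which completes (c), and $K\ge n/2-O(\sqrt n)$ with resets.

\begin{thebibliography}{99}
\bibitem{bri01} H. J. Briegel and R. Raussendorf, Phys. Rev. Lett. {\bf 86}, 910 (2001).
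\bibitem{rau01} R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. {\bf 86}, 5188 (2001).
\bibitem{azu15} K. Azuma, K. Tamaki, and H.-K. Lo, Nat. Commun. {\bf 6}, 6787 (2015).
\bibitem{sch05} C. Sch\"on, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Phys. Rev. Lett. {\bf 95}, 110503 (2005).
\bibitem{lin09} N. H. Lindner and T. Rudolph, Phys. Rev. Lett. {\bf 103}, 113602 (2009).
\bibitem{bal10} D. Ballester, J. Cho, and M. S. Kim, arXiv:1012.1778.
\bibitem{sch16} I. Schwartz {\em et al.}, Science {\bf 354}, 434 (2016).
\bibitem{tho22} P. Thomas, L. Ruscio, O. Morin, and G. Rempe, Nature {\bf 608}, 677 (2022).
\bibitem{hei04} M. Hein, J. Eisert, and H. J. Briegel, Phys. Rev. A {\bf 69}, 062311 (2004).
\bibitem{li22} B. Li, S. E. Economou, and E. Barnes, npj Quantum Inf. {\bf 8}, 11 (2022).
\bibitem{tak24} E. Takou, E. Barnes, and S. E. Economou, arXiv:2407.15777.
\bibitem{rev26} K.-R. Revis, N. T. Ottink, P.-E. Emeriau, and P. Hilaire, arXiv:2609.30400.
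\bibitem{pic17} H. Pichler, S. Choi, P. Zoller, and M. D. Lukin, Proc. Natl. Acad. Sci. USA {\bf 114}, 11362 (2017).
\bibitem{zha20} Y. Zhan and S. Sun, Phys. Rev. Lett. {\bf 125}, 223601 (2020).
\bibitem{sha23} H. Shapourian and A. Shabani, arXiv:2206.11307.
\bibitem{wan21} K. Wan, S. Choi, I. H. Kim, N. Shutty, and P. Hayden, PRX Quantum {\bf 2}, 040345 (2021).
\bibitem{kni05} E. Knill, Nature {\bf 434}, 39 (2005).
\bibitem{fat04} D. Fattal, T. S. Cubitt, Y. Yamamoto, S. Bravyi, and I. L. Chuang, arXiv:quant-ph/0406168.
\bibitem{van04} M. Van den Nest, J. Dehaene, and B. De Moor, Phys. Rev. A {\bf 69}, 022316 (2004).
\bibitem{per18} C. Pernet, arXiv:1602.01246; C. Pernet and A. Storjohann, arXiv:1701.00396.
\bibitem{dua04} L.-M. Duan and H. J. Kimble, Phys. Rev. Lett. {\bf 92}, 127902 (2004).
\bibitem{rei14} A. Reiserer, N. Kalb, G. Rempe, and S. Ritter, Nature {\bf 508}, 237 (2014).
\bibitem{mor23} R. Morral-Yepes, A. Smith, S. L. Sondhi, and F. Pollmann, arXiv:2304.12965.
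\bibitem{gou26} T. Goubault de Brugi\`ere, A. Javadi-Abhari, T. Cam, and S. Martiel, arXiv:2612.39560.
\bibitem{cal99} A. R. Calderbank, G. D. Forney, Jr., and A. Vardy, IEEE Trans. Inf. Theory {\bf 45}, 1435 (1999).
\bibitem{koe03} R. Koetter and A. Vardy, IEEE Trans. Inf. Theory {\bf 49}, 2081 (2003).
\bibitem{koe14} R. Koenig and J. A. Smolin, J. Math. Phys. {\bf 55}, 122202 (2014).
\bibitem{che10} C. Chekuri, J. Vondr\'ak, and R. Zenklusen, in {\em Proceedings of the 51st IEEE Symposium on Foundations of Computer Science} (2010), p. 575.
\bibitem{wen93} W. Wenzel, Discrete Math. {\bf 115}, 253 (1993).
\bibitem{azu67} K. Azuma, T\^ohoku Math. J. {\bf 19}, 357 (1967).
\end{thebibliography}

\end{document}
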